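\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,times,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\SL}{\mathrm{SL}_2\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}_2}
\newcommand{\SO}{\mathrm{SO}_3}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\Eab}{\mathfrak{E}^{\mathrm{ab}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Longitudinal eigenvalues of Brunnian links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

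\maketitle

\begin{abstract}
This article gives a short proof of Malabre's theorem: apart from the trivial links and the Hopf link, every Brunnian link has a nonabelian component of maximal dimension in its eigenvalue variety.
When the linking numbers vanish, a single gluing yields representations sending all the longitudes to roots of $-1$, and it follows that the longitudinal eigenvalues are algebraically independent.
The remaining links have two components and are reduced to knots by one Dehn filling.
\end{abstract}

The $A$-polynomial of Cooper, Culler, Gillet, Long and Shalen \cite{CCGLS} records the eigenvalues that $\SL$-representations of a knot group take on the meridian and the longitude.
Dunfield and Garoufalidis in \cite{DG}, and Boyer and Zhang in \cite{BZ}, showed that it detects the unknot;
their representations come from the theorem of Kronheimer and Mrowka on Dehn surgeries \cite{KMsurgery}.

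For a link $L$ with $n$ components, the corresponding object is Tillmann's \emph{eigenvalue variety} $\E(L)$, studied in \cite{Tillmann}.
Its dimension is at most $n$, a value already reached by the abelian representations, and the other components of dimension $n$ are called \emph{nontrivially maximal}.
In \cite{Malabre}, Malabre found such components for \emph{Brunnian links}, the links (knots included) all of whose proper sublinks are trivial:

\begin{theorem}[Malabre \cite{Malabre}]
\label{th:main}
Let $L$ be a Brunnian link in $\Sp^3$ which is neither trivial nor the Hopf link.
Then $\E(L)$ has a nontrivially maximal component.
\end{theorem}

Malabre argues by induction on $n$, starting from the result of \cite{DG,BZ}.
He fills the components one after the other, uses theorems of Mangum--Stanford \cite{MS} and Mathieu \cite{Mathieu} to know that the link stays nontrivial, and gains one dimension at each stage by separating infinitely many subvarieties.

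In this article, we glue a Seifert manifold with group $\langle a,b\mid a^k=b^k\rangle$ to each boundary torus, instead of a solid torus.
These pieces have incompressible boundary, so the resulting closed manifold is irreducible for elementary reasons.
Kronheimer and Mrowka's earlier theorem on irreducible manifolds \cite{KMP} then gives a representation in which $a^k=-b^k$.
When the linking numbers vanish, the Brunnian property forces the images of $a$ and $b$ to commute, so the longitude $ab^{-1}$ is sent to a $k$-th root of $-1$.
Since $k$ is chosen freely on each component, no polynomial relation holds between the longitudinal eigenvalues, and all $n$ dimensions appear at once.

This treats knots and all Brunnian links with three or more components in the same way.
There is no induction on links, and we need neither \cite{DG,BZ,KMsurgery} nor the theorem of Mangum--Stanford, whose proof rests on the Gordon--Luecke and cyclic surgery theorems.
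Mathieu's theorem is still used, but only for two-component links with nonzero linking number.

The Seifert pieces are the manifolds $N_t$ which Boyer and Clay \cite{BC}, building on work of Watson, glue to boundary tori to detect slopes in Heegaard Floer homology.
The idea of closing up a knot exterior and using a nontrivial $\SO$-bundle to constrain the peripheral holonomy goes back to Floer; see \cite{KMsutures}.

There are two sections: the first fixes the notation for eigenvalue varieties, and the second constructs the representations and deduces Theorem~\ref{th:main}.

\section{Eigenvalue varieties of links}

Let $L=K_1\sqcup\dots\sqcup K_n$ be a link in $\Sp^3$, with exterior $M$ and group $\pi_1L=\pi_1M$.
Let $T_i$ be the boundary torus around $K_i$, with standard meridian $\mu_i$ and longitude $\lambda_i$.

Given $\rho\colon\pi_1L\to\SL$, choose for each $i$ a common eigenvector of $\rho(\mu_i)$ and $\rho(\lambda_i)$, with eigenvalues $m_i$ and $\ell_i$.
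We call $(m_1,\ell_1,\dots,m_n,\ell_n)$ an \emph{eigenvalue point} of $\rho$.
The \emph{eigenvalue variety} $\E(L)$ is the Zariski closure in $(\CC^*)^{2n}$ of the set of all eigenvalue points.
Those of abelian (equivalently, reducible) representations form the closed subset
\[
\Eab(L)=\Big\{\big(\varphi(\mu_i)^{\varepsilon_i},\varphi(\lambda_i)^{\varepsilon_i}\big)_{1\leq i\leq n}
\ \Big|\ \varphi\in\mathrm{Hom}(\pi_1L,\CC^*),\ \varepsilon_i=\pm1\Big\}.
\]

\begin{definition}
An irreducible component of $\E(L)$ is \emph{nontrivially maximal} when its dimension is $n$ and it does not lie in $\Eab(L)$.
\end{definition}

Only lower bounds on dimensions will have to be proved, because of the following:

\begin{theorem}[Tillmann {\cite[Proposition 12]{Tillmann}}]
\label{th:tillmann}
If $M$ is irreducible, then $\dim\E(L)\leq n$.
\end{theorem}

\begin{remark}
\label{rem:ht}
The link $L$ is \emph{homologically trivial} when its linking numbers are all zero.
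Each $\lambda_i$ is then nullhomologous in $M$, so $\ell_1=\dots=\ell_n=1$ on $\Eab(L)$.
A Brunnian link with $n\neq2$ is always homologically trivial.
\end{remark}

\section{Representations of Brunnian links}

We first close up the link exterior with Seifert pieces.
We then read off the images of the longitudes from a representation of the closed manifold, and finally obtain the maximal components.

\subsection{Seifert fillings}

Let $P$ be a pair of pants, and choose free generators $a,b$ of $\pi_1P$ such that the boundary circles are represented by $a$, $b$ and $ab^{-1}$.
Let $h$ be the class of the circle factor of $P\times\Sp^1$.
For $k\geq2$, let $N_k$ be obtained from $P\times\Sp^1$ by attaching two solid tori, with meridians $a^kh^{-1}$ and $b^kh^{-1}$.
It is Seifert fibered over the disk with two exceptional fibers of multiplicity $k$, hence irreducible with incompressible boundary.
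The pair $(h,ab^{-1})$ is a basis of $\pi_1\partial N_k$.

Given a link $L$ and integers $k_1,\dots,k_n\geq2$, form the closed orientable manifold
\[
Y=M\cup N_{k_1}\cup\dots\cup N_{k_n},
\]
where the $i$-th piece, with generators $a_i,b_i,h_i$, is glued to $T_i$ by
\[
h_i=\mu_i,\qquad a_ib_i^{-1}=\lambda_i.
\]

\begin{lemma}
\label{lem:irreducible}
If $L$ is a nontrivial Brunnian link, then $M$ and $Y$ are irreducible.
If $L$ is also homologically trivial, then $Y$ has positive first Betti number.
\end{lemma}

\begin{proof}
A splitting sphere would separate $L$ into two trivial links and make $L$ trivial, so $M$ is irreducible.
An irreducible manifold with a compressible boundary torus is a solid torus, and $L$ is not the unknot, so $\partial M$ is incompressible.
Thus $Y$ is a union of irreducible manifolds along incompressible tori, and is irreducible.
If the $\lambda_i$ are nullhomologous in $M$, then $\mu_i\mapsto1$ and $a_i,b_i\mapsto1/k_i$ define a nonzero homomorphism $\pi_1Y\to\QQ$.
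\end{proof}

\subsection{Kronheimer--Mrowka representations}

The one result that we take from gauge theory is the following:

\begin{theorem}[Kronheimer--Mrowka {\cite[Theorem 3]{KMP}}]
\label{th:km}
Let $Y$ be a closed, orientable, irreducible $3$-manifold with positive first Betti number.
Every class in $H^2(Y;\ZZ/2)$ is the Stiefel--Whitney class $w_2$ of some representation $\pi_1Y\to\SO$.
\end{theorem}

\begin{remark}
\label{rem:lift}
We use it in its usual $\SU$ form:
\emph{for any link $C$ in $Y$, some representation $\pi_1(Y\setminus C)\to\SU$ sends every meridian of $C$ to $-1$.}
Indeed, take an $\SO$-representation whose $w_2$ is Poincar\'e dual to $C$.
It lifts to $\SU$ over $Y\setminus C$, and the signs of a lift on the meridians of $C$ form a preimage of $w_2$ in $H^2(Y,Y\setminus C;\ZZ/2)$.
Changing the lift by a class in $H^1(Y\setminus C;\ZZ/2)$ adds the coboundary of that class.
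Hence every preimage occurs, including the Thom class, for which all the signs are $-1$.
\end{remark}

\begin{proposition}
\label{prop:roots}
Let $L$ be a nontrivial, homologically trivial Brunnian link, for instance a nontrivial knot.
For any $k_1,\dots,k_n\geq2$, there is a representation $\rho\colon\pi_1L\to\SU$ such that
\[
\rho(\lambda_i)^{k_i}=-1\qquad\text{for all }i.
\]
\end{proposition}

\begin{proof}
Let $C\subset Y$ consist of the cores of the $n$ solid tori with meridians $a_i^{k_i}h_i^{-1}$.
By Lemma~\ref{lem:irreducible} and Remark~\ref{rem:lift}, there is $\rho\colon\pi_1(Y\setminus C)\to\SU$ sending these meridians to $-1$.
The relations $b_i^{k_i}=h_i$ still hold in $Y\setminus C$, so
\begin{equation}
\label{eq:sign}
\rho(a_i)^{k_i}=-\rho(b_i)^{k_i}\qquad\text{for all }i.
\end{equation}
In particular $\rho(a_i)\neq\rho(b_i)$, which means that no longitude is sent to $1$.

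It follows that no $\rho(\mu_i)$ is central.
Indeed, killing $\mu_i$ in $\pi_1L$ kills some longitude $\lambda_j$:
for $n=1$ it kills the whole group, and for $n\geq2$ any $j\neq i$ will do, since $L\setminus K_i$ is trivial.
So $\lambda_j$ is a product of conjugates of $\mu_i^{\pm1}$, and the exponents add up to zero because $\lambda_j$ is nullhomologous in $M$.
If $\rho(\mu_i)$ were central, we would get $\rho(\lambda_j)=1$.

The centralizer of $\rho(\mu_i)=\rho(h_i)$ in $\SU$ is therefore a circle.
It contains $\rho(a_i)$ and $\rho(b_i)$, so these commute, and \eqref{eq:sign} gives
\[
\rho(\lambda_i)^{k_i}=\rho(a_i)^{k_i}\rho(b_i)^{-k_i}=-1.
\]
The restriction of $\rho$ to $M$ is the required representation.
\end{proof}

\begin{remark}
For knots, the conclusion of Proposition~\ref{prop:roots} also follows from Zentner's work on the pillowcase \cite{Zentner}, which we do not use.
\end{remark}

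\subsection{Maximal components}

Let $Z_k=\{z\in\CC\mid z^k=-1\}$.
The finite sets $Z_2,Z_4,Z_8,\dots$ are pairwise disjoint and do not contain $1$.
For homologically trivial links, we obtain a sharper form of Theorem~\ref{th:main}:

\begin{theorem}
\label{th:independent}
Let $L$ be a nontrivial, homologically trivial Brunnian link.
Then $\E(L)$ has a component on which $\ell_1,\dots,\ell_n$ are algebraically independent, and this component is nontrivially maximal.
\end{theorem}

\begin{proof}
Let $F\in\CC[x_1,\dots,x_n]$ be nonzero.
Only finitely many $z$ make $F(z,x_2,\dots,x_n)$ the zero polynomial, so
\[
\prod_{z\in Z_{k_1}}F(z,x_2,\dots,x_n)\neq0
\]
for some $k_1\in\{2,4,8,\dots\}$.
Repeating this with the product and the next variable, and so on, we find $k_1,\dots,k_n$ such that $F$ has no zero in $Z_{k_1}\times\dots\times Z_{k_n}$.
By Proposition~\ref{prop:roots}, some point of $\E(L)$ has $(\ell_1,\dots,\ell_n)$ in this set.

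Thus no nonzero polynomial in $\ell_1,\dots,\ell_n$ vanishes identically on $\E(L)$.
As there are finitely many components, the same is true on one of them.
That component has dimension at least $n$, hence exactly $n$ by Theorem~\ref{th:tillmann}, and it does not lie in $\Eab(L)$ by Remark~\ref{rem:ht}.
\end{proof}

There remain the two-component links with nonzero linking number.
For these we follow \cite{Malabre} in making a $1/q$-filling with $q$ highly divisible, a choice which also appears in \cite{DG,Boden}.
The Hopf link is excluded by the next result:

\begin{theorem}[Mathieu \cite{Mathieu}; see also \cite{KMS}]
\label{th:mathieu}
Let $K_1\sqcup K_2$ be a link with unknotted components, neither trivial nor the Hopf link.
For $|q|\geq2$, the $1/q$-surgery on $K_1$ turns $K_2$ into a nontrivial knot in $\Sp^3$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:independent} and Remark~\ref{rem:ht}, we may assume that $n=2$.
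Let $W$ be the Zariski open subset of $\E(L)$ obtained by removing $\Eab(L)$ and $\{m_1=1\}$.
By Theorem~\ref{th:tillmann}, it suffices to show that $\dim W\geq2$.

Suppose that $\dim W\leq1$, and pick a point on each irreducible component of $W$.
At each of these points, $m_1\ell_1^{r!}\neq1$ for all large $r$:
if $\ell_1$ is a root of unity this sequence is eventually equal to $m_1$, and otherwise its terms are distinct.
So for some $q=r!\geq2$ the equation
\begin{equation}
\label{eq:filling}
m_1\ell_1^{q}=1
\end{equation}
holds identically on no component of $W$, and has only finitely many solutions in $W$.

By Theorem~\ref{th:mathieu}, filling $T_1$ along $\mu_1\lambda_1^q$ gives the exterior of a nontrivial knot $J$; let $\lambda\in\pi_1T_2$ be its longitude.
For $k=2,4,8,\dots$, Proposition~\ref{prop:roots} gives $\rho_k\colon\pi_1J\to\SU$ with $\rho_k(\lambda)^k=-1$; in particular, $\rho_k$ is nonabelian.
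Pull $\rho_k$ back along the surjection $\pi_1L\to\pi_1J$ and let $\xi_k\in\E(L)$ be an eigenvalue point.
The points $\xi_k$ satisfy \eqref{eq:filling}.
They are distinct, because the eigenvalue of $\lambda$ is a fixed monomial in $m_2^{\pm1},\ell_2^{\pm1}$ whose value at $\xi_k$ lies in $Z_k$.
Finally, they belong to $W$:
\begin{itemize}
\item if $m_1=1$ at $\xi_k$, the unitary matrix $\rho_k(\mu_1)$ is the identity, so $\rho_k$ factors through $\pi_1K_2\cong\ZZ$, whereas it is nonabelian;
\item if $\xi_k\in\Eab(L)$ comes from $\varphi\colon\pi_1L\to\CC^*$, then $\varphi$ factors through $\pi_1J$ by \eqref{eq:filling}, so $\varphi(\lambda)=1$, whereas $1\notin Z_k$.
\end{itemize}
Hence \eqref{eq:filling} has infinitely many solutions in $W$, a contradiction.
\end{proof}

\end{document}
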